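\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[letterpaper,textwidth=6.25in,textheight=8.75in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\edge}{\mathsf{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\margin}{margin}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
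\newtheorem{setup}[thm]{Setup}
\newtheorem{notation}[thm]{Notation}

\title[The margin of a random sign matrix]{The Optimal Margin of a Random Sign Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The margin of a sign matrix measures how robustly its entries can be realized as signs of inner products of unit vectors. For a uniformly random $n\times n$ sign matrix it is known to have order $n^{-1/2}$. We determine the leading constant, which is approximately $1.182$. More generally, we find the first-order asymptotics of the approximate factorization norms $\gamma_2^\alpha$, $1<\alpha\leq\infty$, at every fixed aspect ratio. The limit is given by two scalar equations that couple a soft-thresholded Marchenko--Pastur law to a clipped Gaussian law. The proof takes place in a Hilbert space spanned by series--parallel networks, where functions of singular values act by series composition and functions of entries act by parallel composition. An approximate fixed point of these two operations yields a nearly optimal embedding. Combined with a sharp operator norm bound for network matrices, it also yields a matching dual certificate.
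\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finite concept class is described by a sign matrix, with one row for each instance and one column for each concept. A kernel method maps the instances to points of a Euclidean sphere and the concepts to half-spaces, and its guarantees depend on the margin of this embedding. The best margin over all embeddings is also a basic parameter in communication complexity. This paper computes its first-order asymptotics for almost all sign matrices.

\medskip
\noindent\textbf{Margins and approximate factorization norms.}
For $A\in\{-1,1\}^{m\times n}$, put
\[
 \margin(A)=\max\ \min_{i,j}A_{ij}\inner{u_i}{v_j},
\]
where the maximum runs over unit vectors $u_i,v_j$ in a Euclidean space of any dimension. The factorization norm of a real matrix is
\[
 \gamma_2(X)=\min\Bigl\{\max_i\norm{u_i}\,\max_j\norm{v_j}:\ X_{ij}=\inner{u_i}{v_j}\text{ for all }i,j\Bigr\}.
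\]
Fix $1\leq\alpha\leq\infty$, and call $X$ \emph{feasible} if $1\leq A_{ij}X_{ij}\leq\alpha$ for all $i,j$. Writing $\norm{X}_*$ for the sum of the singular values, define
\begin{equation}\label{eq:programs}
 \gamma_2^\alpha(A)=\min_{X\text{ feasible}}\gamma_2(X),
 \qquad
 \tau^\alpha(A)=\min_{X\text{ feasible}}\frac{\norm X_*}{\sqrt{mn}}.
\end{equation}
The number $\gamma_2^\infty(A)=1/\margin(A)$ is the margin complexity of $A$ \cite{LMSS}, and $\tau^\infty(A)$ is its trace complexity \cite{SS}. Linial and Shraibman proved that the margin is within a constant factor of the discrepancy \cite{LS2}. They also used $\gamma_2^\alpha$ to bound randomized and quantum communication complexity from below \cite{LS1}.

\medskip
\noindent\textbf{The problem of the leading constant.}
Every $n\times n$ sign matrix has margin at least $n^{-1/2}$. Ben-David, Eiron and Simon \cite{BES} showed that most concept classes admit no substantially better embedding. Forster \cite{For} proved that $\margin(A)\leq\norm A_{\op}/\sqrt{mn}$, and hence the margin complexity of a random square matrix has order $\sqrt n$; see Linial, Mendelson, Schechtman and Shraibman \cite{LMSS}.

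In the other direction, Forster, Schmitt, Simon and Suttorp \cite{FSSS} built embeddings from the singular value decomposition of $A$. When the resulting vectors have nearly equal lengths, this gives $\gamma_2(A)\approx\norm A_*/n$; compare \cite{GLPV} for orthogonally invariant matrices. For a random square sign matrix the two methods give
\begin{equation}\label{eq:old}
 \frac{3\pi/8-o(1)}{\sqrt n}\leq\margin(A)\leq\frac{2+o(1)}{\sqrt n}
\end{equation}
with high probability. These works leave open whether $\sqrt n\,\margin(A)$ converges and what its limit is. We know of no earlier proof or prediction of the limit.

\medskip
\noindent\textbf{Why the spectral bounds do not decide the question.}
Both bounds in \eqref{eq:old} substitute $A$ itself into an optimization problem, once as a primal point and once as a dual point. An optimal primal matrix may enlarge some entries in order to shrink its singular values. An optimal dual matrix reweights the entries in order to flatten its singular values. Each is therefore subject to an entrywise condition and a spectral condition at once, and enforcing one disturbs the other. To compute the optimum, we need the joint behavior of entries and singular values after arbitrarily many such corrections.

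\medskip
\noindent\textbf{Main result.}
For $0<\beta\leq1$, let $\nu=\nu_\beta$ be the Marchenko--Pastur law of singular values. Its density is
\[
 \frac{\sqrt{(x_+^2-x^2)(x^2-x_-^2)}}{\pi\beta x},
 \qquad x_-\leq x\leq x_+,\qquad x_\pm=1\pm\sqrt\beta,
\]
and $\int x^2\,d\nu=1$. Let $g$ be a standard normal variable. For parameters $\ell,t>0$, set
\[
 \eta(x)=\max\{x-\ell,0\},\qquad \rho(x)=\min\{\max\{x,t\},\alpha t\},
\]
and
\begin{equation}\label{eq:moments}
 d=\int x\eta\,d\nu,\qquad s=\int\eta^2\,d\nu,\qquad
 \delta=\Prob(t<g<\alpha t),\qquad \sigma=\E\rho(g)^2.
\end{equation}

\begin{thm}[Limit of the approximate factorization norms]\label{thm:main}
Let $0<\beta\leq1$ and $1<\alpha\leq\infty$. The system
\begin{equation}\label{eq:system}
 d+\delta=1,\qquad \frac{d^2}{s}+\frac{\delta^2}{\sigma}=1
\end{equation}
has a solution $(\ell,t)$, and the number
\begin{equation}\label{eq:constant}
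 c(\alpha,\beta)=\frac1t\sqrt{\frac\sigma s}\int\eta\,d\nu
\end{equation}
is the same for all solutions. If $m=\lfloor\beta n\rfloor$ and $A$ is uniformly distributed on $\{-1,1\}^{m\times n}$, then
\[
 \frac{\gamma_2^\alpha(A)}{\sqrt m}\longrightarrow c(\alpha,\beta),
 \qquad
 \frac{\tau^\alpha(A)}{\sqrt m}\longrightarrow c(\alpha,\beta)
\]
in $L^1$ as $n\to\infty$. In particular, $\sqrt m\,\margin(A)\to1/c(\infty,\beta)$ in probability.
\end{thm}

For $\beta=1$ and $\alpha=\infty$, a numerical solution of \eqref{eq:system} is $\ell\approx0.0695$, $t\approx1.564$. This gives $c(\infty,1)\approx0.8458$, so almost every $n\times n$ sign matrix has
\[
 \margin(A)\approx\frac{1.182}{\sqrt n}.
\]
Neither side of \eqref{eq:old} has the right constant. The singular value embedding, with constant $3\pi/8\approx1.178$, is within half a percent of optimal, while Forster's bound is too large by a factor of about $1.69$. These decimal values play no role in the proof.

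\medskip
\noindent\textbf{Strategy of the proof.}
We construct a feasible matrix and a dual certificate with asymptotically equal values. The construction has three ingredients.

\medskip
\noindent\textbf{Idea I: one Hilbert space for entries and singular values.}
Polynomials in $A$ are indexed by two-terminal networks, which we divide into \emph{blocks} and \emph{chains}. A linear combination of blocks has Marchenko--Pastur singular values, and the nonlinear part of a function of these singular values is a combination of chains. A linear combination of chains has Gaussian entries, and the nonlinear part of a function of these entries is a combination of blocks. The two operations can thus be alternated indefinitely.

\medskip
\noindent\textbf{Idea II: an approximate fixed point.}
The two operations relevant to \eqref{eq:programs} are soft thresholding of singular values and clipping of entries. We remove their linear parts and normalize. Under \eqref{eq:system}, the composition of the resulting maps is nonexpansive, and its successive iterates approach each other. At an approximate fixed point, the spectral and entrywise optimality conditions hold together, up to a small mean-square error.

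\medskip
\noindent\textbf{Idea III: a dual residual made of blocks.}
When $\alpha=\infty$, feasible matrices may have large entries, so a small mean-square error is not enough for a lower bound. Our dual residual, however, is a combination of blocks. We prove that the operator norm of such a combination is controlled by its Hilbert space norm, with a constant independent of the sizes of the blocks.

\medskip
\noindent\textbf{Relation to earlier techniques.}
The closest results of this kind concern the Lov\'asz number. Its leading constant was found by Potechin and Xu \cite{PX} for $G(n,1/2)$, and by Chen, Hu, Hu, Wang and Yang \cite{CHHWY} for random circulant graphs. The latter paper solves a nonlinear fixed-point equation in a Hilbert space indexed by trees, where Wick products correspond to gluing, and analyzes it through a probability generating function. Sections~\ref{sec:calculus} and~\ref{sec:fixed} use two-terminal versions of these devices. Jones and Pesenti \cite{JP} developed a related diagram basis for iterative algorithms.

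Our network matrices are graph matrices in the sense of \cite{AMP}. In Section~\ref{sec:norm} we charge each label to its first and last appearance, as in \cite{HKPX}. The principle that the nonlinear part of an entrywise function acts as independent noise appears in \cite{CS}. Removing the linear part of each step is the rule behind orthogonal and vector approximate message passing \cite{MP,RSF}. The network estimates that we need are all proved below.

\medskip
\noindent\textbf{Scope and organization.}
We give no rate of convergence, and we do not claim that the optimizers are unique. Section~\ref{sec:setup} fixes the conventions. Section~\ref{sec:networks} introduces the networks and their product rules, and Section~\ref{sec:norm} proves the operator norm bound. Sections~\ref{sec:calculus} and~\ref{sec:fixed} treat the two nonlinear operations and their fixed point. Section~\ref{sec:asymptotics} builds the certificates and proves Theorem~\ref{thm:main}.

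\section{Model and matrix conventions}\label{sec:setup}

This section collects the notation and the standard facts used later.

\begin{setup}[The random matrix]\label{setup:model}
The ratio $\beta\in(0,1]$ is fixed, $m=\lfloor\beta n\rfloor$, and the entries of the $m\times n$ matrix $A$ are independent uniform signs. Limits are taken as $n\to\infty$, with all networks, coefficients and functions held fixed. Implied constants may depend on these fixed objects.
\end{setup}

\begin{notation}[Two kinds of matrix functions]\label{not:functions}
We write $\inner XY=\sum_{i,j}X_{ij}Y_{ij}$. The Frobenius norm, the operator norm and the largest absolute entry are $\norm X_F$, $\norm X_{\op}$ and $\norm X_{\max}$. The entrywise product is $X\circ Y$.

Let $X=\sqrt n\,U\Sigma V^\T$ be a singular value decomposition of an $m\times n$ matrix, with $\Sigma$ of size $m\times m$. For functions $\psi:[0,\infty)\to\R$ with $\psi(0)=0$ and $\chi:\R\to\R$, define
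\[
 \psi[X]=\sqrt n\,U\psi(\Sigma)V^\T,
 \qquad
 \chi\{X\}_{ij}=A_{ij}\,\chi(A_{ij}X_{ij}).
\]
Put $S_X=(XX^\T/n)^{1/2}$ and $S'_X=(X^\T X/n)^{1/2}$. Functions of these two symmetric matrices refer to the usual functional calculus.
\end{notation}

The function $\gamma_2$ is a norm, and it does not increase when rows or columns are replaced by zeros. The factorizations $X=XI=IX$ bound $\gamma_2(X)$ by the largest Euclidean norm of a row, and also by that of a column. The inequality $\norm{BC}_*\leq\norm B_F\norm C_F$ gives $\norm X_*\leq\sqrt{mn}\,\gamma_2(X)$. Since $A$ is feasible,
\begin{equation}\label{eq:trivial}
 0\leq\tau^\alpha(A)\leq\gamma_2^\alpha(A)\leq\sqrt m.
\end{equation}
If $\psi\geq0$, the factors $U\psi(\Sigma)^{1/2}$ and $V\psi(\Sigma)^{1/2}$ show that every submatrix of $\psi[X]$ satisfies
\begin{equation}\label{eq:svd-factor}
 \gamma_2\bigl(\psi[X]_{I\times J}\bigr)^2
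 \leq n\,\max_{i\in I}\psi(S_X)_{ii}\,\max_{j\in J}\psi(S'_X)_{jj}.
\end{equation}

We use three classical results.
\begin{enumerate}
\item A polynomial $F$ of degree $k$ in independent uniform signs satisfies $\norm F_{L^p}\leq(p-1)^{k/2}\norm F_{L^2}$ for $p\geq2$ \cite[Theorem~9.21]{OD}.
\item For every integer $k\geq0$, $m^{-1}\E\Tr S_A^{2k}\to\int x^{2k}\,d\nu$ \cite[Chapter~3]{BS}.
\item The map $X\mapsto\eta[X]$ is the proximal map of $\ell\sqrt n\,\norm\cdot_*$ \cite[Theorem~2.1]{CCS}. Like every proximal map, it satisfies
\begin{equation}\label{eq:firm}
 \norm{\eta[X]-\eta[Y]}_F^2\leq\inner{\eta[X]-\eta[Y]}{X-Y}.
\end{equation}
\end{enumerate}

\begin{defn}[Negligible matrices]\label{def:negligible}
A sequence of random matrices $E$ is \emph{negligible} if its entries are polynomials in $A$ of bounded degree and $\E\norm E_F^2=O(n)$. We write $X\simeq Y$ when $X-Y$ is negligible.
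\end{defn}

By (1) and Minkowski's inequality, the Frobenius norm of a negligible matrix is $O(\sqrt n)$ in every $L^p$. Each negligible $m\times n$ matrix below is equivariant under row and column permutations, so its entries are identically distributed. Every entry is then $O(n^{-1/2})$ in every $L^p$. A union bound with $p=6$ gives
\begin{equation}\label{eq:max-small}
 \norm E_{\max}\longrightarrow0\quad\text{in probability}.
\end{equation}

\section{Networks and their product rules}\label{sec:networks}

Here we define the Hilbert space of networks and show that matrix products and entrywise products correspond to series and parallel composition.

All graphs are bipartite, with \emph{row vertices} and \emph{column vertices}, and isomorphisms preserve these two types.

\begin{defn}[Blocks and chains]\label{def:networks}
Blocks and chains are simple graphs with one row terminal and one column terminal. They are defined by simultaneous induction.
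\begin{enumerate}
\item The single edge $\edge$ is a block.
\item Given blocks $\Gamma_1,\dots,\Gamma_k$, identify the column terminals of $\Gamma_1$ and $\Gamma_2$, the row terminals of $\Gamma_2$ and $\Gamma_3$, and so on alternately. The result is the \emph{word} $\Gamma_1\cdots\Gamma_k$, whose terminals are the two unused ones. A word of odd length $k\geq3$ is a chain.
\item Given $k\geq2$ chains, identify all their row terminals and all their column terminals. If $k$ is even, join the two terminals by an edge. The result is a block.
\end{enumerate}
A \emph{network} is a block or a chain.
\end{defn}

Networks have the following properties.
\begin{enumerate}
\item[(N1)] The terminals of a network are exactly its vertices of odd degree.
\item[(N2)] A block is a single edge or is $2$-connected. The factors of a word are its bridges and its maximal $2$-connected subgraphs.
\item[(N3)] The terminals of a chain are nonadjacent, and deleting both leaves a connected graph.
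\end{enumerate}
For (N1), note that rule (2) adds two odd degrees at each junction, while rule (3) adds an odd number of odd degrees at each terminal. For (N2), induction shows that after any one vertex of a network is deleted, each remaining vertex is connected to a remaining terminal. In rule (3), deleting a nonterminal vertex also leaves the terminals connected through another chain. Property (N3) follows by applying (N2) to the first and last factors.

\begin{defn}[The Hilbert space]\label{def:hilbert}
Let $\cH$ be the real Hilbert space with an orthogonal basis indexed by the isomorphism classes of networks, where $\norm\Gamma^2=\aut(\Gamma)$ is the number of automorphisms. Write $\cH=\cB\oplus\cC$, with $\cB$ spanned by the blocks and $\cC$ by the chains. An element is \emph{finite} if it is a finite linear combination of networks.

For finite $z\in\cB$, define $z^k$ by expanding the word $z\cdots z$ multilinearly. For finite $w\in\cC$ and $k\geq2$, define $w^{[k]}$ by applying rule (3) multilinearly to $k$ copies of $w$. Put $w^{[0]}=\edge$ and $w^{[1]}=w$.
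\end{defn}

Thus $z^k\in\cC$ for odd $k\geq3$, and $w^{[k]}\in\cB$ for $k\neq1$. The inner product of two networks counts the isomorphisms between them. An isomorphism of chains matches their factors in order, by (N1) and (N2). An isomorphism of blocks matches their constituent chains in any order, by (N3). Therefore
\begin{equation}\label{eq:fock}
 \inner{z^k}{\tilde z^{\,l}}=\ind_{\{k=l\}}\inner z{\tilde z}^k\quad(k,l\text{ odd}),
 \qquad
 \inner{w^{[k]}}{\tilde w^{[l]}}=\ind_{\{k=l\}}\,k!\,\inner w{\tilde w}^k.
\end{equation}
These identities extend both operations continuously to all $z\in\cB$ and $w\in\cC$.

\begin{defn}[Network matrices]\label{def:matrices}
Put $n_v=m$ for a row vertex and $n_v=n$ for a column vertex. Let $\Lambda$ be a bipartite graph with an ordered pair of distinct terminals. Define
\[
 M_\Lambda(i,j)=\prod_{v\text{ nonterminal}}n_v^{-1/2}\ \sum_\phi\ \prod_{uv\in E(\Lambda)}A_{\phi(u)\phi(v)}.
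\]
The sum runs over injective labelings of row vertices by rows and column vertices by columns that give the terminals the labels $i$ and $j$. We extend $M$ linearly, and we put $M_\varnothing=\sqrt m\,I_m$ for the empty word.
\end{defn}

We have $M_\edge=A$. A nonempty word of even length gives an $m\times m$ matrix with zero diagonal. Two monomials in $A$ are orthogonal unless they use the same edges. Hence, for finite $x,y\in\cH$,
\begin{equation}\label{eq:isometry}
 \E\,M_x(i,j)M_y(i,j)=\inner xy+O(1/n).
\end{equation}

\begin{lem}[Size of a graph sum]\label{lem:size}
Let $H$ be a fixed bipartite multigraph. Pin some vertices to distinct labels, and call the other $f$ vertices free. Let $U$ be the set of free vertices all of whose edges have even multiplicity. The sum of $\prod_{uv\in E(H)}A_{\phi(u)\phi(v)}$ over all injective extensions $\phi$ has $L^2$ norm $O(n^{(f+|U|)/2})$.
\end{lem}

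\begin{proof}
The monomial does not depend on the labels of $U$, so summing over them gives a deterministic factor $O(n^{|U|})$. Every other free vertex meets an edge of odd multiplicity. Two labelings of these vertices therefore give orthogonal monomials unless they use the same set of labels. The remaining sum has second moment $O(n^{f-|U|})$.
\end{proof}

\begin{prop}[Series and parallel product rules]\label{prop:products}
\leavevmode
\begin{enumerate}
\item Let $\omega=\omega'\Gamma'$ be a word of length $k\geq1$ with last factor $\Gamma'$, and let $\Gamma$ be a block. Then
\begin{align*}
 n^{-1/2}M_\omega M_\Gamma^\T&\simeq M_{\omega\Gamma}+\beta^{-1/2}\inner{\Gamma'}{\Gamma}M_{\omega'}&&(k\text{ odd}),\\
 m^{-1/2}M_\omega M_\Gamma&\simeq M_{\omega\Gamma}+\beta^{1/2}\inner{\Gamma'}{\Gamma}M_{\omega'}&&(k\text{ even}).
\end{align*}
\item Let $\Lambda$ consist of chains $\Gamma_1,\dots,\Gamma_k$ with their terminals identified and no edge added, where $k\geq0$. Let $\Lambda+\Gamma$ and $\Lambda-\Gamma_a$ denote the result of adding or removing a chain. For every chain $\Gamma$,
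\[
 M_\Lambda\circ M_\Gamma\simeq M_{\Lambda+\Gamma}+\sum_{a=1}^k\inner{\Gamma_a}{\Gamma}M_{\Lambda-\Gamma_a}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Expand the $(i,j)$ entry of the product. Group its terms by their \emph{pattern}, which records the vertices of the two factors that receive equal labels. Each of the finitely many patterns gives a multigraph as in Lemma~\ref{lem:size}, with pinned labels $i$ and $j$. Both factors are simple graphs. Consequently,
\begin{equation}\label{eq:closure}
 \text{every edge at a vertex of $U$ belongs to both factors.}
\end{equation}

\smallskip
\noindent\textbf{Step 1. Off-diagonal entries in the series rule.}
Suppose that the two pinned vertices are distinct. Let $J$ be the set of shared vertices, including the junction over which the matrix product is summed. Then $U\subseteq J$. The word $\omega\Gamma$ has $f+|J|-1$ nonterminal vertices. After normalization, the pattern therefore has $L^2$ norm
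\[
 O\bigl(n^{(1-|J\setminus U|)/2}\bigr).
\]
If $U=J$, then \eqref{eq:closure} and connectedness put every vertex of $\Gamma$ in $U$. This is impossible, because one of them is pinned. Patterns with $|J\setminus U|\geq2$ contribute $O(n^{-1/2})$ to each entry and are negligible. It remains to consider $J\setminus U=\{v\}$.

If $U$ is empty, only the junction is shared, and the contribution is $M_{\omega\Gamma}(i,j)$. Otherwise, \eqref{eq:closure} shows that $U$ is a union of components of $\Gamma-v$. This graph is connected by (N2). Hence $U$ contains every vertex of $\Gamma$ except $v$, and $v$ is the pinned terminal of $\Gamma$.

Thus $\Gamma$ is identified with a subgraph of $\omega$ that contains the junction and is attached to the rest of $\omega$ only at $v$. By (N2), this subgraph is the last factor $\Gamma'$. There are $\inner{\Gamma'}{\Gamma}$ such patterns. In each of them, the sum over the labels of $U$ equals $(1+O(1/n))\prod_{u\in U}n_u$. This cancels the normalization of the nonterminal vertices of $\Gamma$ and $\Gamma'$. If $u$ denotes the junction, what remains is
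\[
 (1+O(1/n))\,n_u^{1/2}n_v^{-1/2}M_{\omega'}(i,j),
\]
as asserted. For $k=1$ this pattern would identify the two pinned vertices, so it does not occur off the diagonal.

\smallskip
\noindent\textbf{Step 2. Diagonal entries in the series rule.}
Now let $k$ be odd and $i=j$. The pinned vertex lies in $J\setminus U$, and the bound for a pattern becomes $O(n^{(2-|J\setminus U|)/2})$. Diagonal contributions of size $O(1)$ are negligible. If $|J\setminus U|=1$, the argument of Step~1 identifies $\Gamma$ with $\Gamma'$ and makes the pinned vertex a terminal of $\Gamma'$. This forces $k=1$. The contribution is then $(1+O(1/n))\sqrt n\,\inner{\Gamma'}{\Gamma}$, which agrees with the term involving $M_\varnothing$.

\smallskip
\noindent\textbf{Step 3. The parallel rule.}
Let $J$ be the set of shared nonterminal vertices. A pattern has size $O(n^{-|J\setminus U|/2})$, so only the case $U=J$ matters. The empty set gives $M_{\Lambda+\Gamma}$. If $U=J$ is nonempty, then \eqref{eq:closure} and (N3) show that $\Gamma$ is identified isomorphically with one chain $\Gamma_a$. Each of the $\inner{\Gamma_a}{\Gamma}$ identifications contributes $(1+O(1/n))M_{\Lambda-\Gamma_a}$.
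\end{proof}

\section{The operator norm of a combination of blocks}\label{sec:norm}

The next estimate converts a small error in $\cB$ into a small error in operator norm. Its constant does not depend on the blocks involved.

\begin{prop}[Operator norm bound]\label{prop:norm}
Let $z\in\cB$ be finite, and put $k=\lceil(\log n)^2\rceil$. Then
\[
 \bigl(\E\norm{M_z}_{\op}^{2k}\bigr)^{1/(2k)}\leq(2\norm z+o(1))\sqrt n.
\]
In particular, $\norm{M_z}_{\op}/\sqrt n$ is bounded in every $L^p$. For each $\varepsilon>0$, it is at most $2\norm z+\varepsilon$ with probability tending to one.
\end{prop}

\begin{proof}
Write $z=\sum_\Gamma c_\Gamma\Gamma$, with one representative for each isomorphism class. Let $b$ bound the numbers of vertices and edges of the blocks that occur.

Expand $\E\Tr(M_zM_z^\T)^k$. A term consists of a closed sequence $u_0,u_1,\dots,u_{2k}=u_0$ of alternating rows and columns, together with an embedded block $B_a$ with terminals $u_{a-1},u_a$ for each step $1\leq a\leq2k$. We keep only the terms in which every edge is used an even number of times, since the others have expectation zero.

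\smallskip
\noindent\textbf{Step 1. Three kinds of steps.}
A vertex $v\neq u_0$ of $B_a$ is \emph{born} at step $a$ if it lies in no earlier block. It \emph{dies} at step $a$ if it lies in no later block. The other vertices of $B_a$, including $u_0$ when present, form the set $N_a$.

Every edge of $B_a$ is also used at another step. Hence no vertex is both born and dying, and no edge joins a born vertex to a dying one. The entry $u_{a-1}$ is not born, and the exit $u_a$ does not die. Since $B_a$ is connected, $N_a$ is nonempty.

If $|N_a|=1$, then $B_a-N_a$ is connected by (N2), and there are two possibilities. In an \emph{opening} step, every vertex except the entry is born. In a \emph{closing} step, every vertex except the exit dies. Steps with $|N_a|\geq2$ are called \emph{irregular}.

Group the terms into classes under permutations of the row labels and the column labels. A class has at most $m\prod_{v\neq u_0}n_v$ members, where the product runs over the distinct vertices used. Assign one factor $n_v^{1/2}$ to the birth of $v$ and one to its death. The normalization of $B_a$ is $\sqrt{mn}\prod_{v\in B_a}n_v^{-1/2}$. Apart from its coefficient $c_\Gamma$, step $a$ therefore receives the weight
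\[
 \sqrt{mn}\prod_{v\in N_a}n_v^{-1/2}\leq
 \begin{cases}
 \sqrt n,&\text{if it is opening or closing},\\
 \sqrt n\,m^{-1/2},&\text{if it is irregular}.
 \end{cases}
\]

\smallskip
\noindent\textbf{Step 2. Most opening blocks are closed exactly.}
An opening block meets the earlier blocks in at most one vertex. Thus the opening blocks are edge-disjoint, and every cycle in their union lies in one of them. The same is then true of every $2$-connected subgraph of their union. By reversing time, both statements hold for the closing blocks.

Suppose that there are $r$ irregular steps. Call an opening or closing block \emph{damaged} if it shares an edge with an irregular block. At most $2br$ blocks are damaged. Every edge of an undamaged opening block must be used again by a closing block. By (N2) and the preceding paragraph, the whole block then lies in a single closing block. Likewise, an undamaged closing block lies in a single opening block. If the containing block is also undamaged, edge-disjointness forces the two blocks to coincide. We then call them \emph{partners}.

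Call a step \emph{exceptional} if it has no partner. A damaged block contains at most $b$ blocks of the opposite kind. The number of exceptional steps is therefore at most
\[
 r+2br+2b^2r\leq5b^2r.
\]
The factor $m^{-r/2}$ from Step~1 consequently supplies a factor $m^{-1/(10b^2)}$ for each exceptional step.

\smallskip
\noindent\textbf{Step 3. Encoding a class.}
Record for each step whether it is an opening step with a partner, a closing step with a partner, or exceptional. For an exceptional step, also record its network $\Gamma$ and the identifications of its vertices with earlier vertices. When these choices are weighted by $|c_\Gamma|$, their total is at most
\[
 L=(2kb+1)^b\sum_\Gamma|c_\Gamma|.
\]

Two partners have the same edge set, and hence the same terminals by (N1). They are thus embeddings of the same network $\Gamma$, and they differ by an automorphism. Record $\Gamma$ and this automorphism at the opening step. The total weight of these choices is $\sum_\Gamma c_\Gamma^2\aut(\Gamma)=\norm z^2$, or $\norm z$ for each of the two steps.

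This record determines the class, one step at a time. At an opening step, all vertices except the entry are new. At a closing step with a partner, the entry $u$ dies. Its partner is the only earlier opening block that contains $u$ and is still waiting for a partner, since any other such block would make $u$ appear again.

Summing over all records gives
\[
 \E\Tr(M_zM_z^\T)^k\leq m\,n^k\bigl(2\norm z+Lm^{-1/(10b^2)}\bigr)^{2k}.
\]
For our choice of $k$, we have $m^{1/(2k)}\to1$ and $Lm^{-1/(10b^2)}\to0$. This proves the moment bound. The other assertions follow from the inequalities of H\"older and Markov.
\end{proof}

\section{Spectral and entrywise calculus}\label{sec:calculus}

We now describe the two matrix functions of Notation~\ref{not:functions} as operations on $\cH$.

\begin{defn}[Convergence to an element of $\cH$]\label{def:convergence}
For a random $m\times n$ matrix, put $\norm X_n^2=\E\norm X_F^2/(mn)$. We write $X\rightsquigarrow x$ if, for every $\varepsilon>0$, there is a finite $x'\in\cH$ with
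\[
 \norm{x-x'}\leq\varepsilon,\qquad\limsup_n\norm{X-M_{x'}}_n\leq\varepsilon.
\]
\end{defn}

This relation is linear. By \eqref{eq:isometry}, $X\rightsquigarrow x$ and $Y\rightsquigarrow y$ imply $\E\inner XY/(mn)\to\inner xy$.

Define polynomials by $P_0=1$, $P_1=x$ and
\begin{equation}\label{eq:recurrence}
 P_{k+1}=\beta^{-1/2}(xP_k-P_{k-1})\quad(k\text{ odd}),
 \qquad
 P_{k+1}=xP_k-\beta^{1/2}P_{k-1}\quad(k\geq2\text{ even}).
\end{equation}
The polynomial $P_k$ has degree $k$ and the parity of $k$.

\begin{prop}[Functions of singular values]\label{prop:spectral}
The polynomials $P_1,P_3,P_5,\dots$ form an orthonormal basis of $L^2(\nu)$. For $\psi=\sum_{k\text{ odd}}a_kP_k$ and a unit vector $z\in\cB$, put
\[
 \psi[z]=\sum_{k\text{ odd}}a_kz^k.
\]
Suppose that $z$ is also finite, and let $Z=M_z$. Let $\psi$ be continuous and of polynomial growth, with $\psi(0)=0$.
\begin{enumerate}
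\item If $\psi$ is an odd polynomial, then $\psi[Z]\simeq M_{\psi[z]}$.
\item In general, $\psi[Z]\rightsquigarrow\psi[z]$.
\item With $\bar\psi=\int\psi\,d\nu$,
\[
 \frac1m\sum_i\E\bigl(\psi(S_Z)_{ii}-\bar\psi\bigr)^2\longrightarrow0,
 \qquad
 \frac1n\sum_j\E\bigl(\psi(S'_Z)_{jj}-\beta\bar\psi\bigr)^2\longrightarrow0.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:norm} and H\"older's inequality, multiplication by $Z/\sqrt n$ or its transpose preserves negligibility. Since $\norm z=1$, the series rule and \eqref{eq:recurrence} give, by induction,
\begin{equation}\label{eq:words}
 P_k[Z]\simeq M_{z^k}\quad(k\text{ odd}),
 \qquad
 \sqrt m\,P_k(S_Z)\simeq M_{z^k}\quad(k\text{ even}).
\end{equation}
The first relation proves (1).

Let $\nu_n$ be the mean empirical law of the singular values of $Z/\sqrt n$. For even $k\geq2$, the matrix $M_{z^k}$ has zero diagonal, so \eqref{eq:words} gives
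\begin{equation}\label{eq:diagonal}
 \frac1m\sum_i\E\,P_k(S_Z)_{ii}^2=O(1/n).
\end{equation}
In particular, $\int P_k\,d\nu_n\to0$ for these $k$. The even moments of $\nu_n$ therefore have limits that do not depend on $z$. The choice $z=\edge$ identifies them with the moments of $\nu$. Since $\nu$ has compact support, $\int\varphi\,d\nu_n\to\int\varphi\,d\nu$ for every continuous $\varphi$ of polynomial growth.

Orthonormality of the odd $P_k$ now follows from \eqref{eq:fock}, \eqref{eq:isometry} and \eqref{eq:words}. If $\varphi\in L^2(\nu)$ is orthogonal to all odd polynomials, then $x\varphi$ is orthogonal to all polynomials in $x^2$, and so it vanishes almost everywhere. This proves completeness. For every odd polynomial $p$,
\[
 \norm{\psi[Z]-p[Z]}_n^2=\int(\psi-p)^2\,d\nu_n\longrightarrow\int(\psi-p)^2\,d\nu=\norm{\psi[z]-p[z]}^2.
\]
Together with (1), this proves (2).

For the first limit in (3), approximate $\psi$ in $L^2(\nu)$ by an even polynomial and apply \eqref{eq:diagonal}. The error on the diagonal is bounded by the error in Frobenius norm. The proof of the series rule does not use $m\leq n$, so the same argument applies to words that start at a column vertex. The limiting eigenvalue law of $S'_Z$ is $\beta\nu$ plus an atom of mass $1-\beta$ at zero. This gives the second limit.
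\end{proof}

Let $\He_k$ be the Hermite polynomials, defined by $\He_0=1$, $\He_1=x$ and $\He_{k+1}=x\He_k-k\He_{k-1}$. The functions $\He_k/\sqrt{k!}$ form an orthonormal basis of Gaussian $L^2$.

\begin{prop}[Functions of entries]\label{prop:entrywise}
For $\chi=\sum_{k\geq0}b_k\He_k/\sqrt{k!}$ and a unit vector $w\in\cC$, put
\[
 \chi\{w\}=\sum_{k\geq0}\frac{b_k}{\sqrt{k!}}\,w^{[k]}.
\]
\begin{enumerate}
\item If $w$ is finite and $\chi$ is a polynomial, then $\chi\{M_w\}\simeq M_{\chi\{w\}}$.
\item If $w$ is finite, then $\E\varphi(A_{ij}M_w(i,j))\to\E\varphi(g)$ for every continuous $\varphi$ of polynomial growth.
\item If $W\rightsquigarrow w$ and $\chi$ is Lipschitz, then $\chi\{W\}\rightsquigarrow\chi\{w\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w$ be finite. The entries of $M_w$ are bounded in every $L^p$, so entrywise multiplication by $M_w$ preserves negligibility. Compare the parallel rule with the Hermite recurrence. By induction, the matrix with entries $\He_k(M_w(i,j))$ differs negligibly from the matrix of $k$ parallel copies of $w$, with no edge added. Moreover,
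\[
 \He_k\{M_w\}_{ij}=A_{ij}^{k+1}\He_k(M_w(i,j)),
\]
and the factor $A_{ij}^{k+1}$ adds the edge between the terminals exactly when $k$ is even. This proves (1).

Pairing (1) with $A=M_\edge$ gives
\[
 \E\He_k(A_{ij}M_w(i,j))\longrightarrow\inner{w^{[k]}}{\edge}=\ind_{\{k=0\}}.
\]
All moments thus converge to those of $g$, which proves (2).

For finite $w$ and $W=M_w$, assertion (3) follows from (1), (2) and polynomial approximation in Gaussian $L^2$. In general, approximate $w$ by finite unit vectors of $\cC$. The map $W\mapsto\chi\{W\}$ is Lipschitz for $\norm\cdot_n$, and the map $w\mapsto\chi\{w\}$ is continuous on the unit sphere by \eqref{eq:fock}. The assertion therefore passes to the limit.
\end{proof}

\section{The scalar system and the fixed point}\label{sec:fixed}

We first solve \eqref{eq:system}. We then show that each solution gives an approximate fixed point in $\cB$.

\begin{lem}[Existence of the parameters]\label{lem:parameters}
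For $0<\beta\leq1$ and $1<\alpha\leq\infty$, the system \eqref{eq:system} has a solution with $t>0$ and $0<\ell<x_+$.
\end{lem}

\begin{proof}
As $\ell$ runs from $0$ to $x_+$, the quantity $d$ decreases strictly and continuously from $1$ to $0$. For every $t>0$ we have $0<\delta<1/2$. The first equation thus defines a continuous function $\ell(t)\in(0,x_+)$. The second equation becomes $R(t)=1$, where
\[
 R(t)=\frac{\sigma(s-d^2)}{s\,\delta^2}.
\]

Put $\mu=\int x\,d\nu\in(0,1)$. We have $\eta(x)=x-\ell\min\{1,x/\ell\}$, and $s-d^2$ is the squared distance in $L^2(\nu)$ from $\eta$ to the line spanned by $x$. As $\ell\to0$, it follows that
\[
 1-d\sim\mu\ell,\qquad s-d^2\sim(1-\mu^2)\ell^2,\qquad s\to1.
\]
Hence $R\sim\sigma(1-\mu^2)/\mu^2$ whenever $\delta\to0$.

As $t\to\infty$, we have $\delta\to0$ and $\sigma\geq t^2$, so $R\to\infty$. Now let $t\to0$. If $\alpha<\infty$, then $\delta\to0$ and $\sigma\leq\alpha^2t^2$, so $R\to0$. If $\alpha=\infty$, then $\delta$, $\sigma$ and $d$ tend to $1/2$. Since $d-s=\ell\int\eta\,d\nu$, the limit $s_0$ of $s$ is less than $1/2$. Therefore $R\to2-1/(2s_0)<1$. In both cases the intermediate value theorem gives a solution.
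\end{proof}

\begin{setup}[Normalized nonlinearities]\label{setup:nonlinear}
Fix any solution of \eqref{eq:system}, and put
\[
 \kappa=\sqrt{\sigma/s},\qquad\bar\eta=\int\eta\,d\nu,\qquad c=\kappa\bar\eta/t.
\]
The second equation in \eqref{eq:system} gives
\begin{equation}\label{eq:variances}
 s-d^2=\delta^2/\kappa^2,\qquad\sigma-\delta^2=\kappa^2d^2.
\end{equation}
Define Lipschitz functions $\psi$ and $\chi$ by
\begin{equation}\label{eq:decomposition}
 \kappa\eta(x)=\kappa d\,x+\delta\,\psi(x),
 \qquad
 \rho(x)=\kappa d\,\chi(x)+\delta\,x.
\end{equation}
Gaussian integration by parts gives $\E g\rho(g)=\delta$. By \eqref{eq:variances}, $\psi$ is a unit vector orthogonal to $x$ in $L^2(\nu)$, and $\chi$ is a unit vector orthogonal to $x$ in Gaussian $L^2$. Hence $z\mapsto\psi[z]$ maps the unit sphere of $\cB$ into that of $\cC$, and $w\mapsto\chi\{w\}$ maps the unit sphere of $\cC$ into that of $\cB$. Their composition is denoted by
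\[
 Tz=\chi\{\psi[z]\}.
\]
\end{setup}

\begin{prop}[Approximate fixed points]\label{prop:fixed}
For every $\varepsilon>0$, there is a finite unit vector $z\in\cB$ with $\norm{Tz-z}\leq\varepsilon$.
\end{prop}

\begin{proof}
Let $a_k$ and $b_k$ be the coefficients of $\psi$ and $\chi$, and define the probability generating functions
\[
 f(r)=\sum_ka_k^2r^k,\qquad h(r)=\sum_kb_k^2r^k,\qquad F(r)=h(f(r)).
\]
For unit vectors $z,\tilde z\in\cB$, equation \eqref{eq:fock} gives
\begin{equation}\label{eq:overlap}
 \inner{Tz}{T\tilde z}=F(\inner z{\tilde z}).
\end{equation}
In particular, $T$ is continuous.

\smallskip
\noindent\textbf{Step 1. The map does not decrease correlations.}
Given $r\in[0,1]$, choose finite unit vectors $z,\tilde z\in\cB$ with inner product $r$. Apply \eqref{eq:firm} to $M_z$ and $M_{\tilde z}$, take expectations, and use Proposition~\ref{prop:spectral}. In the limit we obtain
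\[
 d^2(1-r)+(s-d^2)(1-f(r))\leq d(1-r).
\]
The function $\rho$ is nondecreasing and $1$-Lipschitz, so
\[
 (\rho(x)-\rho(y))^2\leq(\rho(x)-\rho(y))(x-y).
\]
Averaging over two standard normal variables with correlation $r$ gives
\[
 \delta^2(1-r)+(\sigma-\delta^2)(1-h(r))\leq\delta(1-r).
\]
By $d+\delta=1$ and \eqref{eq:variances}, these inequalities read
\[
 1-f(r)\leq\frac{\kappa^2d}{\delta}(1-r),
 \qquad
 1-h(r)\leq\frac{\delta}{\kappa^2d}(1-r).
\]
The two constants have product one. Therefore $F(r)\geq r$ on $[0,1]$.

\smallskip
\noindent\textbf{Step 2. Successive iterates approach each other.}
The function $\rho$ is not affine, so $h$ is not constant. Since $a_1=0$, the series $F$ has a positive coefficient of degree at least two. Thus $F$ is strictly convex on $[0,1]$, and $F(1)=1$. If $F(r_*)=r_*$ for some $r_*<1$, then $F(r)<r$ on $(r_*,1)$, contrary to Step~1. So $1$ is the only fixed point of $F$ in $[0,1]$.

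Put $z_j=T^j\edge$ and $r_j=\inner{z_j}{z_{j+1}}$. Then $r_0=b_0=\E\rho(g)/(\kappa d)>0$, and $r_{j+1}=F(r_j)$ by \eqref{eq:overlap}. Hence $r_j$ increases to $1$, and
\[
 \norm{Tz_j-z_j}^2=2(1-r_j)\longrightarrow0.
\]
By continuity of $T$, we may replace $z_j$ by a nearby finite unit vector.
\end{proof}

\section{Margin asymptotics}\label{sec:asymptotics}

It remains to evaluate the approximate fixed points on the random matrix. We retain the notation of Setup~\ref{setup:nonlinear}.

\begin{prop}[A nearly optimal feasible matrix]\label{prop:upper}
For every $c'>c$, we have $\Prob(\gamma_2^\alpha(A)>c'\sqrt m)\to0$.
\end{prop}

\begin{proof}
Fix $\varepsilon\in(0,1)$. Choose a finite unit vector $z\in\cB$ with $\kappa d\norm{Tz-z}\leq\varepsilon^3$, and put $Z=M_z$ and $w=\psi[z]$. Consider
\[
 X^{\mathrm{sp}}=\kappa\,\eta[Z],\qquad X^{\mathrm{en}}=\rho\{\psi[Z]\}.
\]
The matrix $X^{\mathrm{en}}/t$ is feasible for every $A$. Propositions~\ref{prop:spectral} and~\ref{prop:entrywise}, together with \eqref{eq:decomposition}, give
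\[
 X^{\mathrm{sp}}\rightsquigarrow\kappa d\,z+\delta w,
 \qquad
 X^{\mathrm{en}}\rightsquigarrow\kappa d\,Tz+\delta w.
\]
Their difference $D=X^{\mathrm{en}}-X^{\mathrm{sp}}$ therefore satisfies $\limsup_n\norm D_n\leq\varepsilon^3$.

Call row $i$ \emph{bad} if the $i$th row of $D$ has norm greater than $\varepsilon\sqrt n$, or if $\eta(S_Z)_{ii}>\bar\eta+\varepsilon$. Call column $j$ bad if $\eta(S'_Z)_{jj}>\beta(\bar\eta+\varepsilon)$. By Markov's inequality and Proposition~\ref{prop:spectral}(3), the expected number of bad rows and columns is at most $(\varepsilon^4+o(1))n$. With probability at least $1-\varepsilon^2-o(1)$, there are at most $\varepsilon^2n$ of them.

Let $X$ equal $A$ in the bad rows and columns, and $X^{\mathrm{en}}/t$ elsewhere. This matrix is feasible. On the event just described, the bad rows contribute at most $\varepsilon\sqrt n$ to its $\gamma_2$ norm, and so do the bad columns. On the remaining submatrix, use \eqref{eq:svd-factor} for $X^{\mathrm{sp}}$ and the row norm bound for $D$. We obtain
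\[
 \gamma_2^\alpha(A)\leq\frac{\kappa(\bar\eta+\varepsilon)\sqrt{\beta n}+\varepsilon\sqrt n}{t}+2\varepsilon\sqrt n.
\]
For small $\varepsilon$ and large $n$, the right-hand side is less than $c'\sqrt m$. Letting $\varepsilon\to0$ proves the assertion.
\end{proof}

\begin{prop}[A matching dual certificate]\label{prop:lower}
We have $\liminf_n\E\tau^\alpha(A)/\sqrt m\geq c$.
\end{prop}

\begin{proof}
We construct two matrices that agree up to a uniformly small error. The entries of the first are under control, and so is the operator norm of the second.

\smallskip
\noindent\textbf{Step 1. Scalar identities.}
Put $u(x)=\rho(x)-x$ and $\lambda=\kappa d\ell/\delta$. From \eqref{eq:decomposition} and $d+\delta=1$,
\begin{equation}\label{eq:dual-functions}
 u(x)=\kappa d\,\chi(x)-d\,x,
 \qquad
 \kappa d\,x-d\,\psi(x)=\frac{\kappa d}{\delta}\min\{x,\ell\}\in[0,\lambda]\quad(x\geq0).
\end{equation}
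Let $\theta(y)=\min\{y,\alpha y\}$ if $\alpha<\infty$, and $\theta(y)=y$ if $\alpha=\infty$. We have $\rho=t$ wherever $u>0$, and $\rho=\alpha t$ wherever $u<0$. Hence
\[
 \E\theta(u(g))=\frac{\E u(g)\rho(g)}t=\frac{\sigma-\delta}t.
\]
On the other hand, $\ell\bar\eta=d-s$ and \eqref{eq:variances} give
\[
 \lambda\kappa\bar\eta=\frac{\kappa^2d^2-\kappa^2sd}{\delta}=\frac{\sigma-\delta^2-\sigma d}{\delta}=\sigma-\delta.
\]
Consequently,
\begin{equation}\label{eq:zero-gap}
 \E\theta(u(g))=\lambda c.
\end{equation}

\smallskip
\noindent\textbf{Step 2. Polynomial approximation.}
Fix $\varepsilon>0$, and choose a finite unit vector $z\in\cB$ with $\kappa d\norm{Tz-z}\leq\varepsilon$.

Since $\psi(0)=0$, odd polynomials $p$ approximate $\psi$ uniformly on $[0,3]$. After subtracting a small multiple of $x$ and rescaling, we may assume that $p$ is a unit vector orthogonal to $x$ in $L^2(\nu)$. Then $w=p[z]$ is a finite unit vector of $\cC$.

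Likewise, polynomials $q$ approximate $u$ in Gaussian $L^2$. When $\alpha=\infty$, we have $u\geq0$, and we require $q\geq0$ on $\R$. This is achieved by squaring a polynomial approximation of $\sqrt u$ in Gaussian $L^4$.

Write
\[
 q\{w\}=y+bw,\qquad y\in\cB\text{ finite},\qquad b=\E gq(g).
\]
As $p\to\psi$ and $q\to u$, equations \eqref{eq:fock} and \eqref{eq:dual-functions} give $y\to\kappa d\,Tz$ and $b\to-d$. By \eqref{eq:dual-functions} and \eqref{eq:zero-gap}, we can therefore fix $p$ and $q$ so that
\begin{equation}\label{eq:choices}
 \norm{y-\kappa dz}\leq2\varepsilon,\qquad
 \max_{0\leq x\leq3}|\kappa dx+bp(x)|\leq\lambda+\varepsilon,\qquad
 \E\theta(q(g))\geq\lambda c-\varepsilon.
\end{equation}

\smallskip
\noindent\textbf{Step 3. The two matrices.}
Put $Z=M_z$ and $G=A\circ M_w$, and define
\[
 Q=q\{M_w\},\qquad Y=M_{y-\kappa dz}+(\kappa dx+bp)[Z].
\]
Part (1) of Propositions~\ref{prop:spectral} and~\ref{prop:entrywise} gives $Q\simeq M_y+bM_w\simeq Y$. By \eqref{eq:max-small} and Proposition~\ref{prop:norm}, there is an event $\mathcal E_n$ of probability $1-o(1)$ on which
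\[
 \norm{Q-Y}_{\max}\leq\varepsilon,\qquad
 \norm A_{\op},\ \norm Z_{\op}\leq3\sqrt n,\qquad
 \norm{M_{y-\kappa dz}}_{\op}\leq5\varepsilon\sqrt n.
\]
On this event, \eqref{eq:choices} implies $\norm Y_{\op}\leq(\lambda+6\varepsilon)\sqrt n$.

\smallskip
\noindent\textbf{Step 4. Weak duality.}
Let $X$ be any feasible matrix. Its entries have the signs of $A$, so on $\mathcal E_n$,
\[
 \sum_{i,j}|X_{ij}|=\inner AX\leq3\sqrt n\,\norm X_*.
\]
It follows that
\[
 \inner QX\leq\norm Y_{\op}\norm X_*+\varepsilon\sum_{i,j}|X_{ij}|\leq(\lambda+9\varepsilon)\sqrt n\,\norm X_*.
\]
Also, $Q_{ij}X_{ij}=q(G_{ij})A_{ij}X_{ij}\geq\theta(q(G_{ij}))$. For $\alpha=\infty$, this is where we use $q\geq0$. Minimizing over $X$ gives
\[
 \frac1{mn}\sum_{i,j}\theta(q(G_{ij}))\leq(\lambda+9\varepsilon)\frac{\tau^\alpha(A)}{\sqrt m}
 \qquad\text{on }\mathcal E_n.
\]
By Proposition~\ref{prop:entrywise}(2), the left-hand side is bounded in $L^2$, and its mean tends to $\E\theta(q(g))$. The complement of $\mathcal E_n$ thus contributes $o(1)$ to that mean. Using \eqref{eq:choices}, we conclude that
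\[
 \liminf_n\frac{\E\tau^\alpha(A)}{\sqrt m}\geq\frac{\lambda c-\varepsilon}{\lambda+9\varepsilon}.
\]
The assertion follows as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:parameters} shows that \eqref{eq:system} has a solution. Take any solution, and let $c$ be the corresponding number \eqref{eq:constant}. Let $V_n$ denote either $\gamma_2^\alpha(A)/\sqrt m$ or $\tau^\alpha(A)/\sqrt m$.

By \eqref{eq:trivial} and Proposition~\ref{prop:upper}, $\E\max\{V_n-c,0\}\to0$. By \eqref{eq:trivial} and Proposition~\ref{prop:lower}, $\liminf_n\E V_n\geq c$. Therefore
\[
 \E|V_n-c|=2\,\E\max\{V_n-c,0\}-(\E V_n-c)\longrightarrow0.
\]
The sequence $V_n$ does not depend on the chosen solution, so neither does $c$. Finally, $c>0$ and $\margin(A)=1/\gamma_2^\infty(A)$, which gives the statement about the margin.
\end{proof}

\begin{thebibliography}{99}

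\bibitem{AMP}
K.~Ahn, D.~Medarametla and A.~Potechin,
\emph{Graph matrices: norm bounds and applications}, arXiv:1604.03423.

\bibitem{BS}
Z.~Bai and J.~W.~Silverstein,
\emph{Spectral Analysis of Large Dimensional Random Matrices}, second edition, Springer, 2010.

\bibitem{BES}
S.~Ben-David, N.~Eiron and H.~U.~Simon,
\emph{Limitations of learning via embeddings in Euclidean half spaces},
J. Mach. Learn. Res. \textbf{3} (2002), 441--461.

\bibitem{CCS}
J.-F.~Cai, E.~J.~Cand\`es and Z.~Shen,
\emph{A singular value thresholding algorithm for matrix completion},
SIAM J. Optim. \textbf{20} (2010), 1956--1982.

\bibitem{CHHWY}
X.~Chen, H.~Hu, Y.~Hu, W.~Wang and L.~Yang,
\emph{Sharp asymptotics for the Lov\'asz number of random circulant graphs},
arXiv preprint, October 2026.

\bibitem{CS}
X.~Cheng and A.~Singer,
\emph{The spectrum of random inner-product kernel matrices},
Random Matrices Theory Appl. \textbf{2} (2013), 1350010.

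\bibitem{For}
J.~Forster,
\emph{A linear lower bound on the unbounded error probabilistic communication complexity},
J. Comput. System Sci. \textbf{65} (2002), 612--625.

\bibitem{FSSS}
J.~Forster, N.~Schmitt, H.~U.~Simon and T.~Suttorp,
\emph{Estimating the optimal margins of embeddings in Euclidean half spaces},
Mach. Learn. \textbf{51} (2003), 263--281.

\bibitem{GLPV}
C.~E.~Gonz\'alez-Guill\'en, C.~Lancien, C.~Palazuelos and I.~Villanueva,
\emph{Random quantum correlations are generically non-classical},
Ann. Henri Poincar\'e \textbf{18} (2017), 3793--3813.

\bibitem{HKPX}
J.-T.~Hsieh, P.~K.~Kothari, A.~Potechin and J.~Xu,
\emph{Ellipsoid fitting up to a constant}, Proceedings of ICALP, 2023.

\bibitem{JP}
C.~Jones and L.~Pesenti,
\emph{Fourier analysis of iterative algorithms}, arXiv:2404.07881.

\bibitem{LMSS}
N.~Linial, S.~Mendelson, G.~Schechtman and A.~Shraibman,
\emph{Complexity measures of sign matrices},
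Combinatorica \textbf{27} (2007), 439--463.

\bibitem{LS1}
N.~Linial and A.~Shraibman,
\emph{Lower bounds in communication complexity based on factorization norms},
Random Structures Algorithms \textbf{34} (2009), 368--394.

\bibitem{LS2}
N.~Linial and A.~Shraibman,
\emph{Learning complexity vs communication complexity},
Combin. Probab. Comput. \textbf{18} (2009), 227--245.

\bibitem{MP}
J.~Ma and L.~Ping,
\emph{Orthogonal AMP}, IEEE Access \textbf{5} (2017), 2020--2033.

\bibitem{OD}
R.~O'Donnell,
\emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{PX}
A.~Potechin and J.~Xu,
work on the Lov\'asz number of $G(n,1/2)$, 2026; result as stated in \cite[Section~1]{CHHWY}.

\b
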